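\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\advance\hoffset-20mm \advance\textwidth40mm

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\TT{{\mathbb T}}
\def\kk{{\Bbbk}}
\def\cB{{\mathcal B}}
\def\cN{{\mathcal N}}
\def\Gm{{\mathbb G}_{\mathrm m}}
\def\Ga{{\mathbb G}_{\mathrm a}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\newcommand{\freeprod}{\mathop{\mbox{\Large$*$}}}

\begin{document}
\title[Borel subgroups via linear parts]
{Borel subgroups for affine toric surfaces:\\
a short proof via linear parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

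\begin{abstract}
Arzhantsev and Zaidenberg proved that the Borel subgroups of the
automorphism group of a cyclic quotient of $\AA^2$ fall into one or two
conjugacy classes, and are maximal among the solvable subgroups. We give
a short proof which treats all these quotients at once. The automorphisms
with trivial linear part form a free product of vector groups. By a
dimension count, a closed connected solvable subgroup either is algebraic
or meets this free product in a set of positive dimension. In both cases
it fixes a vertex of the associated tree.
\end{abstract}

\subjclass[2020]{Primary 14J50, 20E08; Secondary 14M25, 14R10}
\keywords{Affine toric surface, Borel subgroup, ind-group, free product,
Bass--Serre tree}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}
We work over an algebraically closed field $\kk$ of characteristic zero.
The automorphisms of an affine variety form an ind-group, whose maximal
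connected solvable subgroups are called \emph{Borel subgroups}. In an
affine algebraic group any two Borel subgroups are conjugate. This remains
true in $\Aut(\AA^2)$, see \cite{BEE16} and \cite{FP18}, but fails in
$\Aut(\AA^n)$ for $n\ge3$, see \cite[Corollary~1.5]{RUvS24}.

Fix coprime integers $0<e<d$ and a primitive $d$th root of unity $\zeta$.
Define $e'$ by $0<e'<d$ and $ee'\equiv1\pmod d$. We consider the toric
surface
\[X_{d,e}=\AA^2/G,\quad\text{where}\quad G=\langle g\rangle,\quad
g\colon(x,y)\mapsto(\zeta^ex,\zeta y).\]
The \emph{triangular subgroups} of $\Aut(X_{d,e})$ are
\begin{equation}\label{eq:B}
\begin{aligned}
\cB^+&=\{(x,y)\mapsto(\alpha x+y^ep(y^d),\,\beta y)\}/G,\\
\cB^-&=\{(x,y)\mapsto(\alpha x,\,\beta y+x^{e'}p(x^d))\}/G,
\end{aligned}
\end{equation}
where $\alpha,\beta\in\Gm$ and $p\in\kk[t]$. Both contain the image
$\TT\simeq\Gm^2$ of the diagonal torus. Our aim is to give a simple proof
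of the following theorem of Arzhantsev and Zaidenberg.

\begin{thm}[{\cite[Theorem~1.1]{AZ25}}]\label{main}\
\begin{enumerate}
\item[$(a)$] If $e^2\equiv1\pmod d$, then the Borel subgroups of
$\Aut(X_{d,e})$ are precisely the conjugates of $\cB^+$, and each
connected solvable subgroup lies in one of them.
\item[$(b)$] If $e^2\not\equiv1\pmod d$, then the Borel subgroups of
$\Aut(X_{d,e})$ are precisely the conjugates of $\cB^+$ and of $\cB^-$,
and each connected solvable subgroup lies in one of them. The groups
$\cB^+$ and $\cB^-$ are not conjugate, their intersection $\TT$ is a
maximal torus, and $\Aut(X_{d,e})=\cB^+*_{\TT}\cB^-$.
\item[$(c)$] No solvable subgroup of $\Aut(X_{d,e})$ strictly contains a
Borel subgroup.
\end{enumerate}
\end{thm}

The same method yields their group-theoretic characterization of Borel
subgroups, which is modeled on \cite[Theorem~4]{BEE16}.

\begin{thm}[{\cite[Theorem~1.2]{AZ25}}]\label{main-2}
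Let $H\subset\Aut(X_{d,e})$ be maximal solvable and non-abelian. Then $H$
is a Borel subgroup exactly when it has no proper subgroup of finite
index.
\end{thm}

The proof of Theorem~\ref{main} in \cite{AZ25} starts from the amalgam
structure found in \cite[Theorem~4.2]{AZ13} and studies the action on the
Bass--Serre tree, in the tradition of \cite{Wri79}, \cite{Lam01} and
\cite{BEE16}. Since the edge stabilizers are large, parabolic and
loxodromic subgroups have to be excluded. For this one shows that an
element with an unbounded fixed subtree has finite order, using Lamy's
results if $e^2\equiv1\pmod d$ and a computation otherwise. One then
applies the algebraicity theorem of Cantat, Regeta and Xie
\cite[Theorem~B]{CRX23} for commuting families of automorphisms.
Part~(c) requires a separate construction of free subgroups. The
algebraicity theorem has since been extended to solvable groups
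\cite[Theorem~A]{CKRvS26}, and this has led to a correspondence between
Borel subgroups and maximal nested unipotent subgroups for any affine
variety \cite[Theorem~B]{CDR26}.

We use none of these results. The simplification comes from the
homomorphism $\pi$ that sends an automorphism to its linear part at the
singular point. Its kernel is a free product, which acts on a tree with
\emph{trivial} edge stabilizers. Thus no ends or unbounded fixed subtrees
need to be studied. Its target has \emph{finite dimension}, so the theorem
on the dimension of fibers takes the place of the algebraicity theorems.
Besides textbook facts on trees, algebraic groups and coverings, we rely
only on the definition of the ind-structure and on Jung's theorem that
affine and triangular maps generate $\Aut(\AA^2)$.

Some ingredients are known, and we reprove them to keep the argument
complete. The free product decomposition for the plane in
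Lemma~\ref{lem:plane} is due to Mathieu \cite[Section~2.7]{Mat23}, who
derives it from van der Kulk's theorem. The degree formula in that lemma
is classical, cf.\ \cite{FM89}. Proposition~\ref{prop:structure} recasts
\cite[Theorem~4.2]{AZ13} in Mathieu's form. Lemma~\ref{lem:dim} rests on
the algebraicity of connected groups of finite dimension, see
\cite{Ram64} and \cite[Proposition~2.2.1]{FK18}; a version for injective
homomorphisms appears in \cite[Section~2.5]{CKRvS26}.

The paper is arranged as follows. Section~\ref{sec:trees} gives a fixed
point criterion for solvable groups acting on the tree of a free product,
and Section~\ref{sec:ind} contains the dimension count. In
Section~\ref{sec:plane} we decompose the stabilizer of the origin in
$\Aut(\AA^2)$. In Section~\ref{sec:toric} we pass to $X_{d,e}$ and prove
both theorems.

\section{Preliminaries on free products}\label{sec:trees}
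\subsection{A free product and its Bass--Serre tree}
We need two standard facts about automorphisms of a tree which invert no
edge. A \emph{geodesic} is a path without backtracking that is infinite
in both directions.
\begin{itemize}
\item[(T1)] Such an automorphism, if it fixes no vertex, leaves invariant
a unique geodesic, called its \emph{axis}; see
\cite[Chapter~I, Proposition~24]{Ser03}.
\item[(T2)] A group of such automorphisms having an orbit of finite
diameter fixes a vertex; see \cite[Chapter~I, Proposition~19]{Ser03}.
\end{itemize}

\begin{nota}\label{not:mixed}
Let $F=\freeprod_{\ell\in\Lambda}U_\ell$ be a free product of nontrivial
groups. We write $|f|$ for the length of the reduced word of $f\in F$.
Let a group $Q$ act on $\Lambda$ and on $F$ so that
$aU_\ell a^{-1}=U_{a\ell}$ for $a\in Q$. Set
\[\Gamma=F\rtimes Q\quad\text{and}\quad\cB_\ell=U_\ell\rtimes Q_\ell,\]
where $Q_\ell$ is the stabilizer of $\ell$.

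Let $T$ be the graph whose \emph{white} vertices are the elements
$f\in F$ and whose \emph{black} vertices are the cosets $fU_\ell$, each
coset being joined to its elements. The group $\Gamma$ acts on $T$,
preserving the colors, by
\begin{equation}\label{eq:action}
(fa)\cdot h=f\,aha^{-1},\qquad
(fa)\cdot hU_\ell=(f\,aha^{-1})\,U_{a\ell}\qquad(f,h\in F,\ a\in Q).
\end{equation}
\end{nota}

\begin{lem}\label{lem:tree}\
\begin{enumerate}
\item[$(a)$] $T$ is a tree, and $\dist(1,f)=2|f|$ for $f\in F$.
\item[$(b)$] The stabilizers of the vertices $1$ and $U_\ell$ are $Q$ and
$\cB_\ell$, respectively.
\item[$(c)$] An element $u\in F\setminus\{1\}$ fixes no white vertex and
at most one black vertex.
\end{enumerate}
\end{lem}
\begin{proof}
A path without backtracking from $1$ to $f$ has the form
\[1,\ \ U_{\ell_1},\ \ u_1,\ \ u_1U_{\ell_2},\ \ u_1u_2,\ \ \dots,\ \
u_1\cdots u_n=f,\]
where $u_1\cdots u_n$ is a reduced word. So (a) expresses the existence
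and uniqueness of reduced words. Statement (b) follows from
\eqref{eq:action}. Finally, $F$ acts freely on the white vertices, and
the path between two fixed black vertices would contain a fixed white
vertex. This gives (c).
\end{proof}

\begin{defi}
A subset $S\subset\Gamma$ is \emph{bounded} if the lengths $|f|$ of its
elements $fa$ are bounded. By Lemma~\ref{lem:tree}(a), this means that
$S\cdot v$ has finite diameter for one, and hence for every, vertex $v$.
\end{defi}

\subsection{Solvable subgroups}
\begin{prop}\label{prop:key}
Let $H\subset\Gamma$ be solvable. If $H\cap F$ contains an infinite
bounded subset $S$, then $H$ fixes a black vertex.
\end{prop}
\begin{proof}
The last nontrivial term $M$ of the derived series of $H\cap F$ is abelian
and normal in $H$. For $u\in M\setminus\{1\}$, let $C(u)$ be the unique
black vertex fixed by $u$ if $u$ fixes a vertex, and the axis of $u$
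otherwise; see Lemma~\ref{lem:tree}(c) and (T1). Then
$C(huh^{-1})=h\cdot C(u)$ for $h\in H$. In particular, every
$u'\in M\setminus\{1\}$ preserves $C(u)$. If one of $C(u)$ and $C(u')$ is
a vertex, it is fixed by both $u$ and $u'$, so $C(u)=C(u')$. If both are
geodesics, they coincide by (T1). Thus $C=C(u)$ does not depend on $u$,
and is therefore $H$-invariant.

Suppose that $C$ is a geodesic, and pick a white vertex $v$ on it. Since
$F$ acts freely on the white vertices, $S\cdot v$ is an infinite set of
vertices of $C$ of finite diameter. This is impossible, so $C$ is a black
vertex.
\end{proof}

\begin{cor}\label{cor:max}
Suppose that all the $U_\ell$ are infinite and all the $\cB_\ell$ are
solvable. Then each $\cB_\ell$ is maximal among the solvable subgroups of
$\Gamma$. Moreover, $\cB_\ell$ and $\cB_m$ are conjugate if and only if
$m\in Q\ell$.
\end{cor}
\begin{proof}
The set $U_\ell$ is infinite and bounded, so a solvable group
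$H\supset\cB_\ell$ fixes a black vertex. By Lemma~\ref{lem:tree}(c), the
only vertex fixed by $\cB_\ell$ is $U_\ell$. Hence $H=\cB_\ell$. For the
same reason, $\cB_\ell$ and $\cB_m$ are conjugate if and only if the
vertices $U_\ell$ and $U_m$ lie in one $\Gamma$-orbit. By
\eqref{eq:action}, this means that $m\in Q\ell$.
\end{proof}

\section{Ind-groups}\label{sec:ind}
Recall that an ind-group is an increasing union of varieties $A_n$, each
closed in the next, such that multiplication and inversion are morphisms.
A subset is closed if it meets each $A_n$ in a closed set. By an
\emph{algebraic subset} we mean a closed subset of some $A_n$.

For an affine variety $X$, the ind-group $\Aut(X)$ has the following
defining property: a map from a variety $V$ to $\Aut(X)$ is a morphism if
and only if the induced map $V\times X\to X$ is one; see
\cite[Theorem~5.1.1]{FK18}.

The closure $\overline H$ of a connected solvable subgroup $H$ is again a
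connected solvable subgroup. Indeed, products and commutators are
continuous in each variable separately, so the $i$th derived subgroup of
$\overline H$ lies in the closure of the $i$th derived subgroup of $H$.
In particular, Borel subgroups are closed.

\begin{lem}\label{lem:dim}
Let $\pi\colon H\to Q$ be a homomorphism of ind-groups, where
$H=\bigcup_nH_n$ is connected and $Q$ is an algebraic group. Then either
$H$ is algebraic, or $\ker\pi$ contains an infinite algebraic subset.
\end{lem}
\begin{proof}
Consider the irreducible algebraic subsets $V\subset H$ containing $1$.
If $\dim V>\dim Q$ for one of them, then the fiber $V\cap\ker\pi$ of
$\pi|_V$ through $1$ has positive dimension, and we are done.

Otherwise, choose $V$ of maximal dimension. Let $Z\subset H$ be any
irreducible algebraic subset, and let $z\in Z$. The closure of
$V\cdot z^{-1}Z$ is an irreducible algebraic subset containing $V$ and
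$z^{-1}Z$. By maximality it equals $V$, so $z^{-1}Z\subset V$. For $Z=V$
this shows that $V$ is a subgroup, and in general it shows that $Z$ lies
in a single coset of $V$. Hence $H_n\setminus V$ is a union of irreducible
components of $H_n$ for every $n$. So $V$ is both open and closed in $H$,
and $H=V$.
\end{proof}

\section{The group $\Aut_0(\AA^2)$}\label{sec:plane}
\begin{nota}
Let $\Aut_0(\AA^2)$ be the stabilizer of the origin, and let
$\Aut_1(\AA^2)$ be its subgroup of maps with identity linear part. Thus
$\Aut_0(\AA^2)=\Aut_1(\AA^2)\rtimes\GL(2,\kk)$. We regard $\PP^1$ as the
set of lines through the origin, and denote the $x$-axis and the $y$-axis
by $\ell_+$ and $\ell_-$. For $\ell\in\PP^1$, choose a vector $w$ spanning
$\ell$ and a linear form $\lambda$ with kernel $\ell$, and set
\[E_\ell=\{v\mapsto v+p(\lambda(v))\,w\mid p\in t^2\kk[t]\}
\subset\Aut_1(\AA^2).\]
This is a group isomorphic to $(t^2\kk[t],+)$, and it does not depend on
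the choices. We have $aE_\ell a^{-1}=E_{a\ell}$ for $a\in\GL(2,\kk)$.
\end{nota}

Jung's theorem \cite{Jun42}, \cite{vdK53} states that $\Aut(\AA^2)$ is
generated by the affine maps and the triangular maps
$(x,y)\mapsto(\alpha x+p(y),\beta y+\gamma)$.

\begin{lem}[{cf.\ \cite[Section~2.7]{Mat23}}]\label{lem:plane}
We have $\Aut_1(\AA^2)=\freeprod_{\ell\in\PP^1}E_\ell$. A reduced word
$u_1\cdots u_n$ has degree $\prod_i\deg u_i\ge2^n$.
\end{lem}
\begin{proof}
Write $u_i\in E_{\ell_i}\setminus\{1\}$ as
$v\mapsto v+p_i(\lambda_i(v))w_i$. We claim that the top homogeneous part
of $u_1\cdots u_n$ is a scalar form of degree $\prod_i\deg p_i$ times
$w_1$. This is clear for $n=1$. For $n>1$, apply the induction hypothesis
to $\psi=u_2\cdots u_n$. Since $\ell_1\ne\ell_2$, we have
$\lambda_1(w_2)\neq0$, and so $\deg(\lambda_1\circ\psi)=\deg\psi$. As
$\deg p_1\ge2$, the second term dominates in
\[u_1\psi=\psi+p_1(\lambda_1\circ\psi)\,w_1,\]
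which proves the claim. In particular, the group $E$ generated by the
$E_\ell$ is their free product.

The group $E\rtimes\GL(2,\kk)$ contains all affine maps and all triangular
maps that fix the origin. For $\varphi\in\Aut(\AA^2)$, put
$\varphi_0=\varphi-\varphi(0)$. Then
$(\sigma\varphi)_0=(\sigma\theta)_0\,\varphi_0$, where $\theta$ is the
translation by $\varphi(0)$. If $\sigma$ is affine or triangular, then so
is $(\sigma\theta)_0$. By Jung's theorem and induction,
$\varphi_0\in E\rtimes\GL(2,\kk)$ for all $\varphi$. Hence
$E=\Aut_1(\AA^2)$.
\end{proof}

\section{Toric surfaces and their Borel subgroups}\label{sec:toric}
\subsection{The automorphism group}
Put $X=X_{d,e}$, and let $\cN$ be the normalizer of $G$ in $\Aut(\AA^2)$.
It fixes the origin, which is the only fixed point of $G$. We recall why
$\Aut(X)=\cN/G$, cf.\ \cite[Section~4]{AZ13}. The group $G$ acts freely on
$\AA^2\setminus\{0\}$, and the quotient is the smooth locus $X_{\rm reg}$.
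By purity of the branch locus, $\AA^2\setminus\{0\}$ is simply connected,
so it is the universal \'etale covering of $X_{\rm reg}$. Hence an
automorphism of $X$ lifts, uniquely modulo $G$, to an automorphism of
$\AA^2\setminus\{0\}$ normalizing $G$. The lift and its inverse extend to
$\AA^2$ by normality.

\begin{nota}\label{not:toric}
Let $L=\cN\cap\GL(2,\kk)$ and $Q=L/G$. Let $\Lambda\subset\PP^1$ be the
set of $G$-invariant lines. For $\ell\in\Lambda$, let $U_\ell$ be the
centralizer of $G$ in $E_\ell$, and put
$F=\freeprod_{\ell\in\Lambda}U_\ell\subset\Aut_1(\AA^2)$. The group $Q$
acts on $\Lambda$, and it acts on $F$ permuting the factors accordingly.
\end{nota}

\begin{prop}\label{prop:structure}
We have $\Aut(X)=F\rtimes Q$.
\end{prop}
\begin{proof}
Write $\varphi\in\cN$ as $fa$ with $f\in\Aut_1(\AA^2)$ and
$a\in\GL(2,\kk)$. The map $\varphi g\varphi^{-1}$ generates $G$. Being
linear, it equals its linear part $aga^{-1}$. Hence $a\in L$, and $f$
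centralizes $G$. Let $f=u_1\cdots u_n$ be the reduced word, with
$u_i\in E_{\ell_i}$. Then $(gu_1g^{-1})\cdots(gu_ng^{-1})$ is also a
reduced word for $f$. By uniqueness, $g\ell_i=\ell_i$ and
$gu_ig^{-1}=u_i$ for all $i$, that is, $f\in F$. Conversely, $F$ and $L$
lie in $\cN$. So $\cN=F\rtimes L$, and it remains to divide by $G$.
\end{proof}

These groups are easy to list. Commuting with $g$ gives
\[U_{\ell_+}=\{(x+p(y),y)\mid p\in t^2\kk[t]\cap t^e\kk[t^d]\},\qquad
U_{\ell_-}=\{(x,y+p(x))\mid p\in t^2\kk[t]\cap t^{e'}\kk[t^d]\}.\]
If $e=1$, then $G$ is scalar, so $L=\GL(2,\kk)$ and $\Lambda=\PP^1$.
If $e>1$, then $\Lambda=\{\ell_+,\ell_-\}$ and $Q_{\ell_\pm}=\TT$. In this
case $L$ interchanges the two axes if and only if it contains
$\tau\colon(x,y)\mapsto(y,x)$, that is, if and only if
$\tau g\tau=g^e$, which means $e^2\equiv1\pmod d$. Therefore
\begin{equation}\label{eq:orbits}
\text{the $Q$-orbits in $\Lambda$ are}\quad
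\begin{cases}
\Lambda&\text{if } e^2\equiv1\pmod d,\\
\{\ell_+\}\text{ and }\{\ell_-\}&\text{otherwise.}
\end{cases}
\end{equation}
In all cases the $U_\ell$ are infinite, so Section~\ref{sec:trees} applies
to $\Gamma=\Aut(X)$. The groups $\cB_{\ell_\pm}$ are the groups $\cB^\pm$
of \eqref{eq:B}, which are solvable and connected, and every $\cB_\ell$ is
conjugate to one of them.

\begin{lem}\label{lem:alg}
Every algebraic subset $V\subset\Aut(X)$ is bounded, and the projection
$\pi\colon\Aut(X)\to Q$ is a morphism.
\end{lem}
\begin{proof}
Let $R=\kk[x,y]^G=\bigoplus_nR_n$ be graded by degree. Since
$\mathcal O(V\times X)=\mathcal O(V)\otimes R$, for a fixed $r\in R$ the
polynomials $r\circ\varphi$ with $\varphi\in V$ have bounded degree, and
their coefficients are regular functions of $\varphi$. The same holds for
$r\circ\varphi^{-1}$.

Taking $r=x^d$ and $r=y^d$, we see that the lifts $fa\in\cN$ of the
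elements of $V$ have bounded degree. As $\deg(fa)\ge2^{|f|}$ by
Lemma~\ref{lem:plane}, the set $V$ is bounded.

Choose $N$ such that $W=\bigoplus_{n\le N}R_n$ generates $R$. An element
of $L$ that acts trivially on $W$ preserves every $G$-orbit, and hence
belongs to $G$. So $Q$ is a closed subgroup of $\GL(W)$. For $r\in R_n$,
the form $\pi(\varphi)\cdot r$ is the homogeneous part of degree $n$ of
$r\circ\varphi^{-1}$. Thus the matrix entries of $\pi(\varphi)$ are
regular on each $V$.
\end{proof}

\subsection{Borel subgroups}
\begin{prop}\label{prop:fix}
Every connected solvable subgroup $H\subset\Aut(X)$ fixes a black vertex
of $T$, that is, is conjugate to a subgroup of some $\cB_\ell$.
\end{prop}
\begin{proof}
We may assume that $H$ is closed. We apply Lemma~\ref{lem:dim} to
$\pi|_H$, whose kernel is $H\cap F$.

If $H\cap F$ contains an infinite algebraic subset, then this subset is
bounded by Lemma~\ref{lem:alg}, and Proposition~\ref{prop:key} applies.

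Otherwise $H$ is algebraic, hence bounded, and it fixes a vertex by (T2).
If this vertex is white, then after conjugation $H=\pi(H)$ is a connected
solvable algebraic subgroup of $Q$. By Borel's fixed point theorem
\cite[Section~21.2]{Hum75}, it fixes a point $\ell$ of the complete
variety $\Lambda$. So $H\subset Q_\ell\subset\cB_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The $\cB_\ell$ are connected, and they are maximal solvable by
Corollary~\ref{cor:max}. By Proposition~\ref{prop:fix}, every connected
solvable subgroup lies in a conjugate of one of them. Hence these
conjugates are precisely the Borel subgroups, and (c) holds. By
Corollary~\ref{cor:max} and \eqref{eq:orbits}, they form the single class
of $\cB^+$ if $e^2\equiv1\pmod d$, and the two distinct classes of $\cB^+$
and $\cB^-$ otherwise.

In the latter case $Q=\TT$ normalizes both factors of $F$, so
\[\Aut(X)=(U_{\ell_+}*U_{\ell_-})\rtimes\TT
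=(U_{\ell_+}\rtimes\TT)*_{\TT}(U_{\ell_-}\rtimes\TT)=\cB^+*_{\TT}\cB^-\]
and $\cB^+\cap\cB^-=\TT$. The torus $\TT$ is maximal, because a torus
acting faithfully on a surface has dimension at most $2$.
\end{proof}

\subsection{Subgroups of finite index}
\begin{proof}[Proof of Theorem~\ref{main-2}]
Each $\cB_\ell$ is generated by copies of the divisible groups $\Ga$ and
$\Gm$. So it has no nontrivial finite quotient, and hence no proper
subgroup of finite index.

Conversely, suppose that $H$ has no proper subgroup of finite index. Then
the closure of $\pi(H)$ is connected and solvable, so
$\pi(H)\subset Q_\ell$ for some $\ell\in\Lambda$. Let $M$ be the last
nontrivial term of the derived series of $H$. Since $H$ is non-abelian,
$M\subset[H,H]$. Thus for $u\in M\setminus\{1\}$ either $u\in F$, or $e=1$
and $\pi(u)$ is the class of a nontrivial unipotent matrix. In the second
case $\pi(u)$ fixes only $\ell$ in $\Lambda$, so by \eqref{eq:action}
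each white vertex fixed by $u$ has exactly one fixed neighbor. In both
cases, if $u$ fixes a vertex, then it fixes exactly one black vertex.

The first paragraph of the proof of Proposition~\ref{prop:key} now applies
to this $M$, and shows that $H$ preserves a black vertex or a geodesic.
The automorphism group of a geodesic is infinite dihedral, hence
residually finite, so $H$ acts trivially on any invariant geodesic. Either
way $H$ fixes a black vertex. Being maximal solvable, $H$ equals the
stabilizer of this vertex, which is a Borel subgroup.
\end{proof}

\begin{thebibliography}{CKRvS26}

\bibitem[AZ13]{AZ13} I.~Arzhantsev and M.~Zaidenberg,
\emph{Acyclic curves and group actions on affine toric surfaces},
in: Affine Algebraic Geometry, World Scientific, 2013, 1--41;
arXiv:1110.3028.

\bibitem[AZ25]{AZ25} I.~Arzhantsev and M.~Zaidenberg,
\emph{Borel subgroups of the automorphism groups of affine toric
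surfaces}, arXiv:2507.09679.

\bibitem[BEE16]{BEE16} Yu.~Berest, A.~Eshmatov, and F.~Eshmatov,
\emph{Dixmier groups and Borel subgroups}, Adv. Math. 286 (2016),
387--429.

\bibitem[CKRvS26]{CKRvS26} S.~Cantat, H.~Kraft, A.~Regeta, and
I.~van Santen, \emph{Solvable automorphism groups of varieties},
arXiv:2605.13515.

\bibitem[CRX23]{CRX23} S.~Cantat, A.~Regeta, and J.~Xie,
\emph{Families of commuting automorphisms, and a characterization of the
affine space}, Amer. J. Math. 145 (2023), 413--434.

\bibitem[CDR26]{CDR26} M.~Chitayat, D.~Daigle, and A.~Regeta,
\emph{Borel subgroups of the automorphism group of an affine variety},
arXiv:2610.06664.

\bibitem[FM89]{FM89} S.~Friedland and J.~Milnor,
\emph{Dynamical properties of plane polynomial automorphisms},
Ergodic Theory Dynam. Systems 9 (1989), 67--99.

\bibitem[FK18]{FK18} J.-P.~Furter and H.~Kraft,
\emph{On the geometry of the automorphism groups of affine varieties},
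arXiv:1809.04175.

\bibitem[FP18]{FP18} J.-P.~Furter and P.-M.~Poloni,
\emph{On the maximality of the triangular subgroup},
Ann. Inst. Fourier 68 (2018), 393--421.

\bibitem[Hum75]{Hum75} J.~E.~Humphreys, \emph{Linear Algebraic Groups},
Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem[Jun42]{Jun42} H.~W.~E.~Jung,
\emph{\"Uber ganze birationale Transformationen der Ebene},
J. Reine Angew. Math. 184 (1942), 161--174.

\bibitem[Lam01]{Lam01} S.~Lamy,
\emph{L'alternative de Tits pour $\Aut[\mathbb C^2]$},
J. Algebra 239 (2001), 413--437.

\bibitem[Mat23]{Mat23} O.~Mathieu,
\emph{Linearity and nonlinearity of groups of polynomial automorphisms of
the plane}, arXiv:2303.07734.

\bibitem[Ram64]{Ram64} C.~P.~Ramanujam,
\emph{A note on automorphism groups of algebraic varieties},
Math. Ann. 156 (1964), 25--33.

\bibitem[RUvS24]{RUvS24} A.~Regeta, C.~Urech, and I.~van Santen,
\emph{Group theoretical characterizations of rationality},
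preprint, 2024.

\bibitem[Ser03]{Ser03} J.-P.~Serre, \emph{Trees},
Springer Monographs in Mathematics, Springer, 2003.

\bibitem[vdK53]{vdK53} W.~van der Kulk,
\emph{On polynomial rings in two variables},
Nieuw Arch. Wisk. (3) 1 (1953), 33--41.

\bibitem[Wri79]{Wri79} D.~Wright,
\emph{Abelian subgroups of $\Aut_k(k[X,Y])$ and applications to actions
on the affine plane}, Illinois J. Math. 23 (1979), 579--634.

\end{thebibliography}
\end{document}
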